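# Phylogeny reconstruction with no common mechanism: Logarithmic sequence length under site-specific branch lengths

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the number of sites needed to reconstruct an evolutionary tree on $n$ taxa when every site has its own unknown branch lengths. We work with the $q$-state Jukes–Cantor model, $q\ge 3$, and the Kimura two-parameter model. The tree is known to be identifiable in this setting, but logarithmic bounds on the sequence length have been proved only for sites that share their branch lengths. This paper shows that $O(f^{-2}\log n)$ sites suffice when the branch lengths stay below the Kesten–Stigum bound and each internal edge has average length at least $f$ across sites. (In the Kimura model, $f$ counts transversions only.) The rate is optimal even for identically distributed sites. Our estimator applies a linear invariant to reconstructed ancestral states and never estimates a distance. It requires a search over trees, so we also give a polynomial-time algorithm, which uses $O(f^{-2}\log^2 n)$ sites. Neither result requires discretized branch lengths.

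## 1 Introduction

Reconstructing an evolutionary tree from aligned sequences is a classical problem of statistical inference (Semple and Steel, 2003). In the standard formulation, the $k$ sites of the alignment are i.i.d. samples from a Markov process on a binary tree with $n$ leaves, and one asks how large $k$ must be for exact recovery. Erdős et al. (1999) showed that polynomially many sites suffice when branch lengths are bounded above and below. Steel conjectured that $O(\log n)$ sites suffice whenever branches are short enough for ancestral states to be estimated. For two states, this was proved by Mossel (2004) on balanced trees and by Daskalakis et al. (2011) on general trees, up to the Kesten–Stigum bound $g^*=\log\sqrt2$. The same rate was later obtained for other substitution models (Roch, 2010), with faster algorithms (Mihaescu et al., 2013), and for maximum likelihood (Roch and Sly, 2017).

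All of these results assume that the sites share one set of branch lengths. In real data, however, a site may evolve quickly in one lineage and slowly in another, a phenomenon called heterotachy (Lopez et al., 2002). Its most general description is the *no common mechanism* model of Tuffley and Steel (1997), in which the sites share only the topology. Standard methods can then fail with any amount of data. Likelihood under a homogeneous model may be inconsistent (Chang, 1996; Kolaczkowski and Thornton, 2004). Maximizing over all site-specific lengths reproduces parsimony (Tuffley and Steel, 1997), which may also be inconsistent (Felsenstein, 1978).

Theoretical work on this model has concentrated on identifiability and consistency. With two states, a mixture on one tree can mimic another tree (Matsen and Steel, 2007). Štefankovič and Vigoda (2007) showed that ambiguous mixtures exist for the two-state and Kimura three-parameter models. They also showed that none exist for the Jukes–Cantor and Kimura two-parameter models, where the linear invariants of Lake (1987) separate the topologies. Steel (2011) studied the corresponding question of consistent estimation.

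Much less is known about sequence length. Mossel and Roch (2012, 2013) obtained polynomial bounds for certain finite mixtures, and for models in which the lengths at different sites are proportional. Lake's invariants, applied to leaves, have a signal that decays exponentially with depth. The logarithmic methods do not carry over either, because correlations averaged over heterogeneous sites do not multiply along paths, so there is no additive distance to estimate. Even for i.i.d. sites, the logarithmic results on general trees assume that the lengths lie on a fixed grid, and Roch and Sly (2017) remark that removing this assumption appears difficult. To our knowledge, it has remained open whether any subpolynomial number of sites suffices without a common mechanism.

In this paper, we answer this question for the Jukes–Cantor and Kimura two-parameter models. Below the Kesten–Stigum bound, the optimal sequence length is of order $f^{-2}\log n$, where $f$ bounds the average length of each internal edge from below. Although the model has order $nk$ nuisance parameters, the lack of a common mechanism therefore costs only a constant factor. We attain this rate by exhaustive search. Our polynomial-time algorithm loses a factor of $\log n$, which we have not been able to remove.

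Our method combines two known tools that need no knowledge of branch lengths: recursive majority (Mossel, 1998, 2004) and Lake's invariant. The main new ingredient is combinatorial. Exponentially many ancestral estimators could be built from the data, and logarithmically many sites cannot control all of them. We show that every incorrect tree is contradicted by four subtrees that it shares with the true tree, so only $O(n^4)$ statistics need to be accurate.

The rest of the paper proceeds as follows. Section 2 defines the models and estimators. Section 3 states the upper bounds and their consequences, and Section 4 gives the matching lower bound. Section 5 contains the proofs of the theorems, and Section 6 lists open questions. Supporting lemmas are proved in the appendices.

**Notation:** We write $[n]=\{1,\dots,n\}$. A binary tree is unrooted, with labeled leaves and internal vertices of degree three. An edge is *pendant* if it meets a leaf, and *internal* otherwise. Deleting an edge leaves two *clades*, each rooted at an endpoint of that edge. For a rooted binary tree $A$, we write $\mathcal L(A)$ for its leaf set. A *split* is the leaf set of a clade, and a binary tree is determined by its splits. A *cherry* is a pair of leaves with a common neighbor. The *branches* at a vertex are the components left by deleting it. Finally, $S|_W$ is the subtree of $S$ spanned by the leaf set $W$, with vertices of degree two suppressed.

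## 2 Background and Problem Setup

Let $T$ be a binary tree with leaf set $[n]$, where $n\ge4$. Each site $s\in[k]$ assigns a state $\sigma^s_v$ to every vertex $v$. The state at one vertex is uniform, and states propagate outward, independently across edges, by one of two rules.

**Jukes–Cantor (JC):** The state space is $[q]$, with $q\ge3$. Edge $e$ has length $t^s_e\ge0$. Across $e$, the state is copied with probability $e^{-t^s_e}$ and is otherwise resampled uniformly. We set $r^s_e=t^s_e$ and encode state $a$ by $u(a)=\mathbf e_a-\mathbf 1/q\in\mathbb R^q$.

**Kimura two-parameter (K2):** The state space is $\{-1,1\}^2$. A transition changes both signs, and each of the two transversions changes one. Along $e$, the numbers of these three events are independent Poisson variables with means $\alpha^s_e,\beta^s_e,\beta^s_e$. We set
$$t^s_e=2(\alpha^s_e+\beta^s_e),\qquad r^s_e=4\beta^s_e,\qquad u(a)=a/\sqrt2\in\mathbb R^2 .$$
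Each coordinate alone follows the two-state version of the JC rule with lengths $t^s_e$. The product of the coordinates does so with lengths $r^s_e$. Taking $\alpha^s_e=\beta^s_e$ gives JC with $q=4$.

In both models, the law does not depend on the starting vertex, and for each edge $e=vw$,
$$E[u(\sigma^s_w)\mid\sigma^s_v]=e^{-t^s_e}\,u(\sigma^s_v).\tag{1}$$
The sites are independent, and their parameters are unknown and unrelated. We observe the leaf states $X^s=(\sigma^s_1,\dots,\sigma^s_n)$ and wish to recover $T$.

Fix constants $0<g<g^*$ and $h\ge g$. Call site $s$ *slow* if $t^s_e\le g$ on all internal edges and $t^s_e\le h$ on all pendant edges.

**Assumption 1.** For some $f>0$, every internal edge $e$ satisfies
$$\frac1k\sum_{s\text{ slow}}r^s_e\ \ge\ f .$$

For JC, this holds in particular when all lengths $t^s_e$ lie in $[f,g]$. The estimators know $f$, $g$ and $h$, but not which sites are slow. Since $r^s_e\le2g<1$ on internal edges at slow sites, we have $f<1$.

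### 2.1 Ancestral State Estimation

Let $q_0=q$ for JC and $q_0=2$ for K2. Choose an integer $L\ge1$ such that $N=2^L$ satisfies
$$e^{-gL}\,E\big(\mathrm{Bin}(N,1/q_0)-N/q_0\big)_+\ \ge\ 2.\tag{2}$$
This is possible because the expectation is of order $\sqrt N$ and $\sqrt2e^{-g}>1$.

Let $A$ be any rooted binary tree with $\mathcal L(A)\subseteq[n]$, not necessarily a clade of $T$. Given letters from a $q_0$-letter alphabet at its leaves, we define a random letter $Z_A$ recursively. If $A$ is a single leaf, $Z_A$ is its letter. Otherwise, the *voters* of $A$ are its vertices at depth $L$ and its leaves at smaller depth. Each voter $v$ casts the vote $Z_{A_v}$, where $A_v$ is the subtree rooted at $v$. Then $Z_A$ is the most frequent vote, with ties broken uniformly and independently.

For JC, we apply this rule to $X^s$. For K2, we apply it to each coordinate separately, which gives $Z_A\in\{-1,1\}^2$. Averaging over the tie-breaking, we set
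$$y^s_A=E[u(Z_A)\mid X^s].$$
This vector is a deterministic function of $A$ and the states on $\mathcal L(A)$, and its norm is at most one.

### 2.2 Tree Estimation

For rooted binary trees $A,B,C,D$, define
$$\phi^s(A,B;C,D)=\langle y^s_A,y^s_C\rangle\langle y^s_B,y^s_D\rangle-\langle y^s_A,y^s_D\rangle\langle y^s_B,y^s_C\rangle,\tag{3}$$
and let $\hat\phi$ be its average over the sites. Since $\phi^s=\langle y^s_A\wedge y^s_B,\,y^s_C\wedge y^s_D\rangle$, we have $|\phi^s|\le1$. For four single leaves, (3) is a form of Lake's invariant.

The quadruple $(A,B;C,D)$ *straddles* a set $W\subseteq[n]$ if $\mathcal L(A),\mathcal L(B)\subseteq W$ and $\mathcal L(C),\mathcal L(D)\subseteq[n]\setminus W$. A family $\mathcal C$ of rooted trees *rejects* $W$ if some quadruple from $\mathcal C$ straddles $W$ and has $\hat\phi>\tau$, where
$$\tau=\frac{\eta_0^4\,e^{-36h}}{18}\,f,\qquad \eta_0=\frac{e^{-2Nh}}{4N\,q_0^{N}} .\tag{4}$$

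**The self-consistent tree:** A binary tree on $[n]$ is *self-consistent* if the family of its own clades rejects none of its own splits. Our first estimator returns a self-consistent tree, if one exists.

**The doubling algorithm:** Let $R=\lceil\log_2n\rceil+1$, and assign each site independently and uniformly to one of $R$ batches. Let $\mathcal C_0$ consist of the $n$ single leaves. In round $j$, a set is *admissible* if $\mathcal C_{j-1}$ does not reject it, where $\hat\phi$ is now averaged over batch $j$ and the threshold is $\tau/4$.

For $j=1,\dots,R-1$, start from $\mathcal M=\mathcal C_0$ and repeat the following two steps $n$ times.

1. For each pair $A,B\in\mathcal M$ whose leaf sets are disjoint and have admissible union, add to $\mathcal M$ the tree $A\vee B$ obtained by joining them under a new root.
2. For each $(x_1,x_2,x_3,x_4)\in[n]^4$, consider the trees in $\mathcal M$ with $x_1,x_2$ under one child of the root and $x_3,x_4$ under the other. If there are any, mark one with the fewest leaves. Then discard all unmarked trees except the single leaves.

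Let $\mathcal C_j$ be the resulting family. In round $R$, collect the admissible leaf sets of members of $\mathcal C_{R-1}$, other than $[n]$. Return the binary tree having exactly these splits, if there is one.

## 3 Main Results and Consequences

We now state our guarantees for the two estimators. Throughout, $C$ denotes a constant depending only on the substitution model and on $g$ and $h$.

### 3.1 Optimal Sequence Length

**Theorem 1.** *Consider the JC or K2 model under Assumption 1, and let $\delta\in(0,1)$. If*
$$k\ \ge\ \frac{C}{f^2}\log\frac n\delta ,$$
*then with probability at least $1-\delta$, the true tree $T$ is the only self-consistent tree.*

Theorem 1 is proved in Section 5.1.

**Remark 1.** The lower bound on edge lengths is needed only on average, so an edge may have length zero at most sites. The upper bounds are needed only at the slow sites. The other sites may have arbitrary lengths, and they need not be identified or removed.

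### 3.2 Polynomial-Time Reconstruction

Self-consistency of a given tree can be checked in polynomial time, but Theorem 1 does not provide an efficient way to find that tree. The next result gives an efficient method.

**Theorem 2.** *The doubling algorithm runs in time polynomial in $n$ and $k$. Under the JC or K2 model and Assumption 1, it returns $T$ with probability at least $1-\delta$, provided that*
$$k\ \ge\ \frac{C}{f^2}\,\log n\,\log\frac n\delta .$$

Theorem 2 is proved in Section 5.2.

**Remark 2.** The families $\mathcal C_j$ may contain trees that are not clades of $T$. Those trees depend on the data, so we test them on a fresh batch in each round. This is the only source of the extra logarithm.

### 3.3 Consequences for Heterogeneous Data

We next apply the theorems to several familiar forms of heterogeneity.

**Mixtures and rate variation:** Suppose the parameters of the sites are themselves i.i.d. The data then follow a mixture on $T$, which may have infinitely many components.

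**Corollary 1.** *If the mixing distribution satisfies $E[r_e\,\mathbf 1\{\text{the site is slow}\}]\ge2f$ for every internal edge $e$, then the conclusions of Theorems 1 and 2 hold, with a larger constant $C$.*

Indeed, by Chernoff's bound, Assumption 1 fails with probability at most $ne^{-kf/4}$, and we may condition on the parameters. For example, consider JC with $t^s_e=\Lambda_sw_e$, where $w_e\in[f_0,g_0]$ for fixed $0<f_0\le g_0<\infty$. This is the model of Mossel and Roch (2013). If the rate distribution is fixed and gives positive mass to $(0,g^*/g_0)$, their polynomial sequence length improves to $O(\log n)$, or to $O(\log^2n)$ in polynomial time.

**Missing entries:** Suppose entries of the alignment are missing independently of one another and of the states. The probabilities may depend on the site and the taxon, and are at most $\epsilon<1$. Filling each gap with a uniform state lengthens the corresponding pendant edge by at most $\log\frac1{1-\epsilon}$. Both theorems therefore apply after $h$ is increased by this amount.

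**Corrupted sites:** Suppose an adversary inspects the data and replaces at most $\tau k/4$ sites. Every value of $\hat\phi$ then changes by at most $\tau/2$. The proof of Theorem 1 uses only that certain values of $\hat\phi$ are within $\tau$ of their means, so the theorem still holds with $C$ replaced by $4C$.

## 4 Lower Bounds

We now examine how far Theorem 1 could be improved. The next result shows that its rate is optimal even with a common mechanism. It is a routine application of Fano's inequality, and the dependence on $f$ goes back to Steel and Székely (2002).

**Theorem 3.** *Consider the JC model with $n\ge34$ and $0<f\le g$, and let $\kappa=\big((1-e^{-g})/q\big)^4$. If*
$$k\ \le\ \frac{\kappa}{8f^2}\log\lfloor n/2-1\rfloor ,$$
*then every estimator fails with probability at least $1/2$ on some tree with i.i.d. sites and all lengths in $\{f,g\}$.*

Theorem 3 is proved in Section 5.3. It also applies to K2, which contains JC with $q=4$.

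**Remark 3.** Some upper bound on $g$ is necessary. Mossel et al. (2011) show that polynomially many i.i.d. sites are needed beyond the threshold for ancestral reconstruction. A recent preprint (OpenAI, 2026) identifies this threshold with $g^*$ when $q=4$. Granting that result, which our proofs do not use, $g^*$ cannot be increased for K2 or for four-state JC.

**Remark 4.** Theorem 1 is false for $q=2$. The following example is of the type given by Štefankovič and Vigoda (2007). On the tree $12|34$, let the pendant lengths be $(a,b,a,b)$ or $(b,a,b,a)$ with equal probability, where $0<a<b$. Let the internal length be $\log\cosh(b-a)$. With states $\pm1$, the pairs $12$, $34$, $13$ and $24$ all have correlation $e^{-a-b}$, and odd moments vanish. The law is thus unchanged by exchanging leaves 2 and 3, so it also arises on $13|24$. All lengths here may be taken arbitrarily small.

## 5 Proofs

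This section derives the theorems from a few lemmas. The longer proofs of the lemmas appear in the appendices.

### 5.1 Proof of Theorem 1

The first lemma says that the voting rule retains a constant amount of signal at any depth. It adapts the analysis of recursive majority by Mossel (2004) to several states and unbalanced trees. Lemmas 1–3 are proved in Appendix A.

**Lemma 1.** *Let $A$ be a clade of $T$ with root $a$. For every site $s$, there is $\eta^s_A\in[0,1]$ such that*
$$E[y^s_A\mid\sigma^s_a]=\eta^s_A\,u(\sigma^s_a).$$
*If $s$ is slow, then $\eta^s_A\ge\eta_0$.*

In the spirit of the short quartets of Erdős et al. (1999), call $(A,B;C,D)$ *short* if two conditions hold:

- $A,B,C,D$ are clades of $T$ with pairwise disjoint leaf sets.
- The path between the roots of $A$ and $C$, and the path between the roots of $B$ and $D$, are vertex-disjoint and have at most 18 edges each.

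The two paths may be arbitrarily far from each other.

**Lemma 2.** *(a) If a quadruple of arbitrary rooted binary trees straddles a split of $T$, then $E\phi^s=0$ at every site. (b) Under Assumption 1, every short quadruple has $E\hat\phi\ge2\tau$.*

Part (a) is an edge invariant in the sense of Casanellas and Fernández-Sánchez (2011). For single leaves and four states, the positivity in part (b) is the linear test of Štefankovič and Vigoda (2007).

The third lemma is the combinatorial core of the argument.

**Lemma 3.** *Let $S$ and $S'$ be binary trees on the same set of at least four leaves, with no common cherry. Then there are a split $W$ of $S'$ and two vertex-disjoint paths in $S$, each having at most 18 edges and joining a leaf in $W$ to a leaf outside $W$.*

Let $\mathcal E$ be the event that $|\hat\phi-E\hat\phi|<\tau$ for all quadruples of clades of $T$. There are fewer than $4n$ clades, so Hoeffding's inequality gives
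$$P(\mathcal E^c)\le2(4n)^4e^{-k\tau^2/2}\le\delta$$
when $C$ is large enough. Assume that $\mathcal E$ holds. By Lemma 2(a), the tree $T$ is self-consistent.

Now let $T'\ne T$. We apply the usual subtree reduction (Allen and Steel, 2001). As long as the two trees have a common cherry, delete its two leaves from both trees and regard their common neighbor as a new leaf. The trees remain different, so they always have at least four leaves. The process ends with trees $S\subseteq T$ and $S'\subseteq T'$ that have no common cherry. Each of their leaves stands for a rooted tree that is a clade of both $T$ and $T'$.

Apply Lemma 3 to $S$ and $S'$. The resulting split of $S'$ corresponds to a split of $T'$. The endpoints of the two paths correspond to a short quadruple that straddles this split. By Lemma 2(b) and the event $\mathcal E$, this quadruple has $\hat\phi>\tau$. Its members are clades of $T'$, so $T'$ is not self-consistent. ∎

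### 5.2 Proof of Theorem 2

We first show that small clades suffice to test subsets of a clade twice their size. For a rooted tree $U$, say that a subset of $\mathcal L(U)$ is *cut off* in $U$ if it is the set of leaves on one side of an edge of $U$.

**Lemma 4.** *Let $U$ be a clade of $T$ with at most $2m$ leaves. Suppose $W\cap\mathcal L(U)$ is a nonempty proper subset of $\mathcal L(U)$ that is not cut off in $U$. Then $W$ is straddled by a short quadruple whose clades have at most $m$ leaves each.*

*Proof.* Color the leaves of $U$ by membership in $W$. Lemma 5 in Appendix B gives distinct vertices $v,w$ of degree three in $U$. At each of them, the two branches not containing the other vertex are monochromatic and have different colors.

Consider one of these branches at $v$. It is either the clade rooted at a child of $v$, or it contains the clade rooted at the sibling of $v$. If that clade has more than $m$ leaves, replace it by the smaller of its two child subtrees. The branch thus contains a clade of $T$ with at most $m$ leaves, rooted within distance three of $v$.

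Do this for all four branches. The resulting paths through $v$ and through $w$ are disjoint and have at most six edges each. Suitably ordered, the four clades form a short quadruple straddling $W$. ∎

**Running time.** After step 2, the family $\mathcal M$ has at most $n^4+n\le2n^4$ members. The law of $Z_A$ given $X^s$ is computed from the laws of its votes in a constant number of arithmetic operations, on rationals with $O(n)$ bits. Every step therefore takes polynomial time.

**Accuracy.** By Chernoff's bound, outside an event of probability at most $Rne^{-fk/(8R)}$, every batch has between $k/(2R)$ and $2k/R$ sites, and the sum of $r^s_e$ over its slow sites is at least $fk/(2R)$ for each internal edge $e$. Fix such an assignment. Each batch then satisfies Assumption 1 with $f/4$ in place of $f$.

The family $\mathcal C_{j-1}$ is independent of batch $j$. By Hoeffding's inequality, outside an event of probability at most $32Rn^{16}e^{-k\tau^2/(64R)}$, every statistic used in every round differs from its mean by less than $\tau/4$. The two failure probabilities sum to at most $\delta$ when $C$ is large enough. On the remaining event, Lemma 2 gives two facts for every round $j$:

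- (i) Every split of $T$ is admissible.
- (ii) No set straddled by a short quadruple from $\mathcal C_{j-1}$ is admissible.

**Induction.** We claim that $\mathcal C_j$ contains every clade of $T$ with at most $2^j$ leaves. This is clear for $j=0$. Assume it for $j-1$, and let $U=U_1\vee U_2$ be a clade with at most $2^j$ leaves. By (ii) and Lemma 4,

$$\text{if $W$ is admissible, then $W\cap\mathcal L(U)$ is empty, is all of $\mathcal L(U)$, or is cut off in $U$.}\tag{5}$$

We show that if $U_1$ and $U_2$ are in $\mathcal M$ at the start of an iteration, then $U$ is in $\mathcal M$ at its end. Since single leaves are never discarded, the claim then follows by induction on the height of $U$, which is less than $n$.

By (i), step 1 adds $U$. Choose $x_1$ and $x_2$ under different children of the root of $U_1$, or let both be the leaf $U_1$ if it is a single leaf. Choose $x_3,x_4$ in $U_2$ in the same way. The only edges of $U$ that separate $\{x_1,x_2\}$ from $\{x_3,x_4\}$ are the two edges at its root.

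Let $V=V_1\vee V_2\in\mathcal M$ have $x_1,x_2\in\mathcal L(V_1)$ and $x_3,x_4\in\mathcal L(V_2)$. By construction, the leaves below any vertex of $V$ form an admissible set. Hence (5) gives
$$\mathcal L(V_i)\cap\mathcal L(U)=\mathcal L(U_i),\qquad i=1,2,$$
so $V$ has at least as many leaves as $U$.

Suppose the numbers of leaves are equal, so that $\mathcal L(V_i)=\mathcal L(U_i)$. The leaves below any vertex of $V_1$ form a set that is cut off in $U$, by (5), and that avoids $\mathcal L(U_2)$. Such a set consists of the leaves below a vertex of $U_1$. Since $V_1$ and $U_1$ have the same number of vertices, $V_1=U_1$. Likewise $V_2=U_2$. Thus $U$ is the unique smallest tree for $(x_1,x_2,x_3,x_4)$, and step 2 marks it. This proves the claim.

**Last round.** Since $2^{R-1}\ge n$, the family $\mathcal C_{R-1}$ contains all clades of $T$. By (i), their leaf sets are admissible. By Lemma 5 applied to $T$, any nonempty proper subset of $[n]$ that is not a split is straddled by a short quadruple, so it is inadmissible by (ii). The algorithm therefore returns $T$. ∎

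### 5.3 Proof of Theorem 3

Let $T_0$ be a binary tree whose $n-3$ internal edges form a path. Give length $f$ to alternate edges of this path, $M=\lfloor n/2-1\rfloor\ge16$ in total. Give length $g$ to all other edges. For $i\in[M]$, obtain $T_i$ by exchanging two subtrees across the $i$th of these $M$ edges. The trees $T_i$ are distinct.

Let $P_i$ and $P_0$ be the laws, under $T_i$ and $T_0$, of the states at the four outer neighbors of the endpoints of that edge. Given these four states, the leaves have the same law under both trees. Every atom of $P_0$ is at least $\kappa$, because the four connecting edges have length $g$. Moreover, the two laws agree conditionally on the central edge copying its state. Hence $P_i-P_0$ is $1-e^{-f}$ times a difference of probability vectors, and
$$\mathrm{KL}(P_i\|P_0)\le\sum_z\frac{(P_i(z)-P_0(z))^2}{P_0(z)}\le\frac{2f^2}{\kappa}.$$
By the data processing and Fano inequalities, the average error probability over $T_1,\dots,T_M$ is at least
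$$1-\frac{2kf^2/\kappa+\log2}{\log M}\ \ge\ \frac12 .\qquad∎$$

## 6 Discussion

We have shown that, for the Jukes–Cantor and Kimura two-parameter models below the Kesten–Stigum bound, giving every site its own branch lengths does not change the order of the optimal sequence length. The argument needs only an ancestral estimator that works for all branch lengths in the allowed range, together with a statistic whose mean vanishes across every true split.

Several questions remain. The first is whether $O(\log n)$ sites suffice in polynomial time. This would seem to require a way of reusing sites across the rounds of the doubling algorithm. A second concerns large alphabets, for which i.i.d. sites allow logarithmic reconstruction beyond the Kesten–Stigum bound (Mossel et al., 2011). We do not know whether the same holds without a common mechanism. Finally, our constants and the degree of our running time are far too large for practical use. It would be interesting to know whether simpler ancestral estimators, inserted into the statistic (3), yield a useful method for heterogeneous alignments.

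## References

Allen, B. L. and M. Steel (2001). Subtree transfer operations and their induced metrics on evolutionary trees. *Annals of Combinatorics* 5.

Casanellas, M. and J. Fernández-Sánchez (2011). Relevant phylogenetic invariants of evolutionary models. *Journal de Mathématiques Pures et Appliquées* 96.

Chang, J. T. (1996). Inconsistency of evolutionary tree topology reconstruction methods when substitution rates vary across characters. *Mathematical Biosciences* 134.

Daskalakis, C., E. Mossel, and S. Roch (2011). Evolutionary trees and the Ising model on the Bethe lattice: A proof of Steel's conjecture. *Probability Theory and Related Fields* 149.

Erdős, P. L., M. Steel, L. Székely, and T. Warnow (1999). A few logs suffice to build (almost) all trees (I). *Random Structures and Algorithms* 14.

Felsenstein, J. (1978). Cases in which parsimony or compatibility methods will be positively misleading. *Systematic Zoology* 27.

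Kolaczkowski, B. and J. W. Thornton (2004). Performance of maximum parsimony and likelihood phylogenetics when evolution is heterogeneous. *Nature* 431.

Lake, J. A. (1987). A rate-independent technique for analysis of nucleic acid sequences: Evolutionary parsimony. *Molecular Biology and Evolution* 4.

Lopez, P., D. Casane, and H. Philippe (2002). Heterotachy, an important process of protein evolution. *Molecular Biology and Evolution* 19.

Matsen, F. A. and M. Steel (2007). Phylogenetic mixtures on a single tree can mimic a tree of another topology. *Systematic Biology* 56.

Mihaescu, R., C. Hill, and S. Rao (2013). Fast phylogeny reconstruction through learning of ancestral sequences. *Algorithmica* 66.

Mossel, E. (1998). Recursive reconstruction on periodic trees. *Random Structures and Algorithms* 13.

Mossel, E. (2004). Phase transitions in phylogeny. *Transactions of the American Mathematical Society* 356.

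Mossel, E. and S. Roch (2012). Phylogenetic mixtures: Concentration of measure in the large-tree limit. *Annals of Applied Probability* 22.

Mossel, E. and S. Roch (2013). Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. *Journal of Mathematical Biology* 67.

Mossel, E., S. Roch, and A. Sly (2011). On the inference of large phylogenies with long branches: How long is too long? *Bulletin of Mathematical Biology* 73.

OpenAI (2026). The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, github.com/openai/math.

Roch, S. (2010). Toward extracting all phylogenetic information from matrices of evolutionary distances. *Science* 327.

Roch, S. and A. Sly (2017). Phase transition in the sample complexity of likelihood-based phylogeny inference. *Probability Theory and Related Fields* 169.

Semple, C. and M. Steel (2003). *Phylogenetics*. Oxford University Press.

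Steel, M. (2011). Can we avoid "SIN" in the house of "no common mechanism"? *Systematic Biology* 60.

Steel, M. and L. Székely (2002). Inverting random functions II: Explicit bounds for discrete maximum likelihood estimation, with applications. *SIAM Journal on Discrete Mathematics* 15.

Štefankovič, D. and E. Vigoda (2007). Phylogeny of mixture models: Robustness of maximum likelihood and non-identifiable distributions. *Journal of Computational Biology* 14.

Tuffley, C. and M. Steel (1997). Links between maximum likelihood and maximum parsimony under a simple model of site substitution. *Bulletin of Mathematical Biology* 59.

## A Proofs of supporting lemmas

This appendix proves the three lemmas stated in Section 5.1. We omit the site index when only one site is involved.

### A.1 Proof of Lemma 1

Consider the JC rule on $q_0\ge2$ letters. We prove by induction that, given $\sigma_a$, the letter $Z_A$ is a copy of $\sigma_a$ with some probability $\eta_A\in[0,1]$ and is otherwise uniform, and that $\eta_A\ge\eta_0$ at a slow site. This gives the lemma for JC. It also gives the lemma for K2, whose two coordinates follow the two-letter rule with the same lengths.

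A leaf has $\eta_A=1$. For any other clade, symmetry among the letters shows that the conditional law has the stated form with
$$\eta_A=P(Z_A=i\mid\sigma_a=i)-P(Z_A=i\mid\sigma_a=j),\qquad i\ne j,$$
provided that this number is nonnegative.

Call the edges between $a$ and the voters the *block*. There are fewer than $2N$ of them. By the induction hypothesis, the votes can be generated as follows. Independently, declare each block edge $e$ open with probability $e^{-t_e}$, and each voter $v$ live with probability $\eta_v:=\eta_{A_v}$. The open cluster of $a$ receives the letter $\sigma_a$, and every other open cluster receives an independent uniform letter. Live voters vote for the letter of their cluster. The remaining voters cast independent uniform votes.

Let $K$ be the set of live voters in the cluster of $a$. Changing $\sigma_a$ from $j$ to $i$ changes exactly the votes in $K$. Let $\Delta$ be the resulting change in the probability, over tie-breaking, that $i$ wins. If $i$ was among the most frequent letters and gains a vote, it becomes the only winner. Hence $\Delta\ge0$, and $\eta_A=E\Delta\ge0$. Now suppose the site is slow.

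*Case 1: Some voter $v$ has $\eta_v\ge1/(2N)$.* With probability at least $e^{-2Nh}/(2N)$, all block edges are open and $v$ is live. Condition on this event and on the nonempty set $K$. The votes outside $K$ are then independent and uniform.

Let $m\le N$ be the number of voters. Let $\omega(l)$ be the probability that $i$ wins when $l$ votes are for $i$ and the rest are for $j$. This function is nondecreasing, takes values in $\{0,\frac12,1\}$, and has $\omega(0)=0$ and $\omega(m)=1$. So some $l\le m-|K|$ satisfies $\omega(l+|K|)-\omega(l)\ge\frac12$. At least one configuration of the votes outside $K$ therefore gives $\Delta\ge\frac12$, and
$$\eta_A\ \ge\ \frac{e^{-2Nh}}{2N}\cdot\frac{q_0^{-N}}2=\eta_0 .$$

*Case 2: Every voter has $\eta_v<1/(2N)$.* Then no voter is a leaf. There are $N$ voters at depth $L$, and all block edges are internal edges of $T$. For each voter $v$, consider the event that $v$ is the only live voter and lies in the cluster of $a$. These events are disjoint, and each has probability at least $\frac12\eta_0e^{-gL}$. Given any one of them, $\Delta$ has mean
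$$\gamma=P(Z=i\mid V_1=i)-P(Z=i\mid V_1=j),$$
where $Z$ is the winner among $N$ independent uniform votes $V_1,\dots,V_N$.

By symmetry, $P(Z=V_1)-1/q_0=(1-1/q_0)\gamma\le\gamma$. If $N_b$ is the number of votes for letter $b$, then $N\,P(Z=V_1)=E\max_bN_b$. Consequently,
$$N\gamma\ \ge\ E\max_b\,(N_b-N/q_0)\ \ge\ E(N_i-N/q_0)_+ .$$
Condition (2) now gives $\eta_A\ge\frac12N\gamma e^{-gL}\eta_0\ge\eta_0$. ∎

### A.2 Proof of Lemma 2

**Part (a).** Let the split $W$ be the leaf set of a clade with root $a$. Given $\sigma_a$, the pair $(y_A,y_B)$ is independent of $(y_C,y_D)$. Since
$$\phi=y_C^T\big(y_Ay_B^T-y_By_A^T\big)y_D,$$
it suffices to show that $G=E[y_Ay_B^T\mid\sigma_a]$ is symmetric.

For JC, let $\sigma_a=i$. Permutations of the letters that fix $i$ preserve the conditional law and commute with the voting rule. Hence $G_{jl}=G_{lj}$ for $j,l\ne i$, and neither $G_{ij}$ nor $G_{ji}$ depends on $j\ne i$. The coordinates of $y_A$ and of $y_B$ sum to zero, so row $i$ and column $i$ of $G$ both sum to zero. It follows that $G_{ij}=G_{ji}=-G_{ii}/(q-1)$.

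For K2, let $O$ be the reflection of the plane in the line spanned by $\sigma_a$. It exchanges the two coordinates and possibly negates both. It therefore preserves the conditional law and commutes with the voting rule, which gives $G=OGO^T$. Conjugation by $O$ multiplies an antisymmetric $2\times2$ matrix by $\det O=-1$, so the antisymmetric part of $G$ vanishes.

**Part (b).** Clades with disjoint leaf sets are vertex-disjoint, and each is attached to the rest of $T$ by a single edge. The two paths of a short quadruple are therefore connected by a path of internal edges, running from an interior vertex $v$ of the first to an interior vertex $w$ of the second.

Given $\sigma_v$ and $\sigma_w$, the vectors $y_A,y_B,y_C,y_D$ are independent. By (1) and Lemma 1, the conditional means of $y_A$ and $y_C$ are nonnegative multiples of $u(\sigma_v)$. Those of $y_B$ and $y_D$ are nonnegative multiples of $u(\sigma_w)$. Let $\lambda\ge0$ be the product of the four multipliers. The two paths have at most 36 edges in total, so $\lambda\ge\eta_0^4e^{-36h}$ at a slow site. By multilinearity,
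$$E\phi=\lambda\,E\Big[\|u(\sigma_v)\|^2\|u(\sigma_w)\|^2-\langle u(\sigma_v),u(\sigma_w)\rangle^2\Big].$$

Let $r$ be the sum of $r_e$ over the path from $v$ to $w$. For JC, the bracket equals $(q-2)/q$ when $\sigma_v\ne\sigma_w$ and is zero otherwise. Its mean is $(q-1)(q-2)q^{-2}(1-e^{-r})$. For K2, the bracket is the indicator that $\sigma_v$ and $\sigma_w$ differ in exactly one coordinate. Its mean is $\frac12(1-e^{-r})$. In both models, the mean is at least $\frac29(1-e^{-r})$.

Thus every site has $E\phi^s\ge0$. Fix an edge $e$ between $v$ and $w$. At a slow site, $r^s_e<1$, so $1-e^{-r^s_e}\ge r^s_e/2$. Assumption 1 and (4) then give
$$E\hat\phi\ \ge\ \frac{\eta_0^4e^{-36h}}{9k}\sum_{s\text{ slow}}r^s_e\ \ge\ 2\tau .\qquad∎$$

### A.3 Proof of Lemma 3

We cut $S$ into a small number of pieces and show that, if the lemma fails, these pieces appear unchanged in $S'$. There are then too few connections between the pieces to destroy every cherry. Decompositions into matching pieces are familiar from agreement forests (Allen and Steel, 2001) and from Roch and Sly (2017).

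Let $\chi$ be the number of cherries of $S$. Call an edge of $S$ *good* if it lies on a leaf-to-leaf path with at most nine edges, and *bad* otherwise.

**Step 1: There are fewer than $\chi/2$ bad edges.** Root $S$ at a leaf $\rho$. For $v\ne\rho$, let $d(v)$ be the distance from $v$ to its nearest descendant leaf, and let $\nu_j$ count the vertices with $d(v)\ge j$. Both children of a vertex counted by $\nu_{j+1}$ are counted by $\nu_j$, so $\nu_{j+1}\le\nu_j/2$.

The number $\nu_2$ counts the vertices with two internal children. This is one less than the number of vertices with two leaf children, so $\nu_2\le\chi-1$.

The edge from $v$ to its parent is good if $d(v)\le4$ and either the parent is $\rho$ or the sibling $v'$ has $d(v')\le3$. The number $b$ of bad edges therefore satisfies
$$b\le\nu_5+\nu_4\le\tfrac38(\chi-1)<\chi/2 .$$

Delete the bad edges, and call each component containing a leaf of $S$ a *patch*. There are $p\le b+1$ patches. Each is a single leaf or a connected union of leaf-to-leaf paths with at most nine edges. Every cherry of $S$ lies in one patch.

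Assume from now on that the conclusion of the lemma fails. Each split $W$ of $S'$ colors the leaves by membership in $W$. Call a patch or a path *mixed* if its leaves have both colors.

**Step 2: Different patches span disjoint subtrees of $S'$.** A mixed patch contains a mixed leaf-to-leaf path with at most 18 edges. Indeed, either one of its paths with at most nine edges is mixed, or by connectedness two such paths of different colors share a vertex. Patches are vertex-disjoint, so by our assumption each split of $S'$ makes at most one patch mixed.

For a patch $P$, let $P'$ be the subtree of $S'$ spanned by its leaves. We have just shown that the subtrees $P'$ share no edge. If $P'$ contains an internal vertex of $S'$, it contains at least two of the three edges at that vertex. Hence the subtrees $P'$ share no vertex either.

**Step 3: Each patch has the same shape in both trees.** Suppose a split of $S'$ makes $P$ mixed, but no edge of $P$ separates the colors. Apply Lemma 5 to $P$, obtaining vertices $v$ and $w$ and four monochromatic branches. The first edge of each branch is good, so the branch has a leaf within distance nine of $v$ or $w$, respectively. We obtain two disjoint mixed paths with at most 18 edges each, contrary to our assumption.

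Hence every split of $S'|_{\mathcal L(P)}$ is a split of $S|_{\mathcal L(P)}$, where $\mathcal L(P)$ is the leaf set of $P$. Both trees are binary, so they are equal.

**Step 4: Counting attachments.** Contract each subtree $P'$ in $S'$ to a point. The result is a tree with $p$ contracted vertices and some number $z$ of other vertices, all of degree three. The degrees of the contracted vertices therefore sum to
$$2(p+z-1)-3z\ \le\ 2b\ <\ \chi .\tag{6}$$

Let $\{x,y\}$ be a cherry of $S$, lying in a patch $P$. It is not a cherry of $S'$, so the path from $x$ to $y$ in $S'$ has at least two interior vertices. By Step 3, at most one of them has degree three in $P'$. At another of them, an edge of $S'$ leaves $P'$.

By Steps 2 and 3, different cherries of $S$ have vertex-disjoint paths in $S'$. The degrees of the contracted vertices thus sum to at least $\chi$, contradicting (6). ∎

## B Auxiliary lemma

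We close with the elementary fact about two-colorings used in Section 5.2 and Appendix A.3.

**Lemma 5.** *Let the leaves of a tree with maximum degree at most three be colored with two colors, both of which occur. Suppose no edge separates the two color classes. Then there are distinct vertices $v,w$ of degree three such that, at each of them, the two branches not containing the other vertex are monochromatic and have different colors.*

*Proof.* Suppress the vertices of degree two, and call a clade mixed if it has leaves of both colors. By hypothesis, every edge has at least one mixed side.

Suppose every edge has exactly one mixed side, and orient it toward that side. Some vertex has no outgoing edge. This vertex is not a leaf, since a single leaf is not mixed, and its three branches are monochromatic. One branch has a different color from the other two, and the edge leading to it separates the colors. This is a contradiction.

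Hence some edge has two mixed sides. Choose a minimal mixed clade within each side, and let $v$ and $w$ be their roots. By minimality, the two child subtrees of each root are monochromatic, and they must have different colors. ∎
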